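# Algorithmic Extensions of Dirac's Theorem to Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Dirac's theorem of 1952 implies that a connected $n$-vertex graph of minimum degree $\delta$ contains a path on $\min\{2\delta+1,n\}$ vertices. Other trees of this size may be absent, even if their degrees are bounded. This leads to two algorithmic questions, both nontrivial already for $k=0$.

- **(A)** What is the complexity of deciding whether a graph of minimum degree $\delta$ contains a given bounded-degree tree on at most $2\delta+k$ vertices?
- **(B)** What is the complexity of deciding whether a graph of minimum degree at least $n/2-k$ contains a given bounded-degree spanning tree?

Fomin, Golovach, Sagunov and Simonov solved both problems for paths. We solve them for all trees: for every fixed bound on the degrees of the tree, there is a deterministic algorithm with running time $2^{O(k)}\cdot n^{O(1)}$. The problem becomes NP-complete if the factor $2$ is increased, if the degree bound is dropped, or if the pattern may contain a cycle. The algorithm rests on a structure theorem for graphs that avoid a bounded-degree tree of about twice their minimum degree.

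## 1 Introduction

A graph of minimum degree $\delta$ contains every tree on $\delta+1$ vertices, as the greedy algorithm shows. For paths, the work of Dirac doubles this guarantee.

**Theorem 1** (Dirac [10]). *Every connected $n$-vertex graph $G$ contains a path on $\min\{2\delta(G)+1,n\}$ vertices.*

Fomin, Golovach, Sagunov and Simonov proved that this bound is also the point where the problem stops being easy. The following is a consequence of their main theorem.

**Theorem 2** ([11]). *Whether a graph $G$ contains a path on $2\delta(G)+k$ vertices can be decided in time $2^{O(k)}\cdot n^{O(1)}$.*

The same authors later turned to arbitrary trees [12]. They gave a randomized fixed-parameter algorithm for trees on $\delta(G)+k$ vertices, and showed that trees on $(1+\varepsilon)\delta(G)$ vertices are NP-hard to detect. So the threshold is $2\delta$ for maximum degree two, and $\delta$ for unrestricted degrees. These results say nothing about the range between $\delta+k$ and $2\delta$ even for binary trees.

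> **Question 1.** Is there a polynomial time algorithm that decides whether $G$ contains a given tree of maximum degree three on at most $2\delta(G)$ vertices?

There is no existence theorem to start from here. A graph made of cliques joined by a few edges contains some of these trees and avoids others. The difficulty persists for spanning trees: minimum degree $n/2+C\log n$ forces all spanning trees of bounded degree, and the logarithmic term is necessary [8].

> **Question 2.** Is there a polynomial time algorithm that decides whether a graph satisfying Dirac's condition $\delta(G)\ge n/2$ contains a given spanning tree of maximum degree three?

To our knowledge both questions were open. We answer them by solving the following problem.

> **Dirac Tree Containment**, parameterized by $k$
>
> *Input:* A graph $G$, an integer $k\ge0$, and a tree $T$ with at most $2\delta(G)+k$ vertices.
>
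> *Task:* Decide whether $G$ has a subgraph isomorphic to $T$.

**Theorem 3 (Main Theorem).** *For every fixed $\Delta$, Dirac Tree Containment for trees of maximum degree at most $\Delta$ is solvable deterministically in time $2^{O(k)}\cdot n^{O(1)}$.*

The hidden constants depend on $\Delta$. No connectivity or density of $G$ is assumed. The case $\Delta=2$ is Theorem 2, and spanning trees in graphs with $\delta(G)\ge n/2-k$ are covered by the parameter $2k$. Section 10 shows that none of the three restrictions on $T$ (its size, its degrees, its acyclicity) can be relaxed to the natural next case. Unlike [11], we do not treat cycles or exceptional vertices of small degree, and our algorithm only decides the problem.

The proof also gives an extremal statement. Small cuts, small vertex covers and near-bipartiteness are the only obstacles to Dirac's bound for trees.

**Theorem 4.** *For every $\Delta$ there is $C$ with the following property. Let $G$ have $n\ge t$ vertices and minimum degree at least $(t-k)/2$, and put $\ell=k+\lceil\log n\rceil$. Suppose that $G$ is $C\ell$-connected, has no vertex cover of size at most $t/2+C\ell$, and cannot be made bipartite by deleting $C\ell$ vertices. Then $G$ contains every $t$-vertex tree of maximum degree at most $\Delta$.*

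**Related work.** The closest algorithmic results are [11, 12] and the algorithm of Jansen, Kozma and Nederlof [14] for Hamiltonicity below Dirac's condition. On the extremal side, Komlós, Sárközy and Szemerédi [16] found bounded-degree spanning trees when $\delta(G)\ge(1/2+\varepsilon)n$. This was sharpened by Csaba, Levitt, Nagy-György and Szemerédi [8], and Csaba [6] proved a stability version. Trees of about twice the minimum degree were studied by Besomi, Pavez-Signé and Stein [2] and by Pokrovskiy, Versteegen and Williams [19], under additional maximum degree conditions. These papers give sufficient conditions, whereas an algorithm must also handle every graph that fails them.

Our main external tool is Pokrovskiy's hyperstability theorem [18]. Several ideas are also borrowed. Separating the case of a small vertex cover comes from [11]. Lemma 5 is a version of the standard regularity method for trees, as in [2]. The switching step in Lemma 6 follows Böttcher et al. [4]. Leaving a dense subgraph along a single branch is used in [3, 18], and saving room by placing vertices outside neighborhoods is used in [12, 13].

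## 2 Overview of the proof

Let $d$ be about half the order of $T$, so that $\delta(G)\ge d$, and let $\ell=k+\lceil\log n\rceil$. Color coding can guess the images of $O(\ell)$ vertices of $T$ within the allowed time. We show that this many guesses suffice.

A *piece* is a dense set of vertices with only $O(\ell)$ neighbors outside. Either it has noticeably fewer than $2d$ vertices, or it is bipartite and this holds for both its classes. A bounded-degree forest with a few prescribed vertices embeds in a piece whenever the piece has enough vertices (Section 5). So inside pieces the problem is one of counting.

The main structural result is Theorem 6. It says that if $G$ avoids $T$ and has no vertex cover of size $d+O(\ell)$, then every almost closed set of vertices essentially contains a piece. Hyperstability and regularity locate a piece up to an error linear in $d$, and most of the work goes into reducing this error to $O(\ell)$. Small vertex covers have their own algorithm (Theorem 5).

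By repeated use of Theorem 6, $G$ decomposes into pieces, vertices attached to pieces, and *hubs* (Section 8). Any subtree with slightly fewer than $d$ vertices can be hung from a hub without competing for space. Moreover, if $G$ contains $T$, then it has a copy in which, apart from such subtrees, only $O(\ell)$ edges lie outside the pieces. Dynamic programming finds such a copy. The regularity lemma is used only in the analysis.

## 3 Preliminaries and classical theorems

**Notation.** For a vertex set $X$, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. An *embedding* is an injective homomorphism, and $T\subseteq G$ means that $T$ embeds in $G$. In a rooted tree, $T_v$ is the subtree consisting of $v$ and its descendants. A *branch* is a component of $T-e$ for an edge $e$. Its *root* is the end of $e$ in the branch, and its *stem* is the other end. Vertices or edges of a tree are *far* if their distance is at least $10$.

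**Standing assumptions.** In Sections 4–8, $\Delta\ge3$ is fixed, $T$ has $t$ vertices and maximum degree at most $\Delta$, and $G$ is connected with $n\ge t$ vertices. Put
$$d=\lceil (t-k)/2\rceil,\qquad \ell=k+\lceil\log n\rceil .$$
Then $\delta(G)\ge d$ and $2d-1\le t\le 2d+k$. We fix constants from right to left and assume
$$\ell/d\ll\kappa\ll\varepsilon\ll\gamma\ll\xi\ll\theta\ll\lambda\ll\zeta\ll\eta\ll1/\Delta. \tag{1}$$
Constants hidden in $O(\ell)$ and $O(1)$ may depend on $\Delta$ and $\kappa,\dots,\eta$, but not on $\ell/d$. In expressions such as $O(\gamma)$ they depend only on $\Delta$. We omit rounding where it does not matter.

We use four elementary facts about forests of maximum degree at most $\Delta$ and dense graphs.

- **(F1)** Each color class of a forest covers all edges. So a forest with $f$ vertices and $q$ components has at least $(f-q)/\Delta$ vertices in each class.
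- **(F2)** Passing to the largest child subtree divides the size by at most $2\Delta$. Hence $T$ has a branch with between $d/(8\Delta^2)$ and $d/2$ vertices whose stem lies in a prescribed color class. We call it a *small branch*. Its removal decreases both classes by at least $d/(9\Delta^3)$.
- **(F3)** A rooted forest with at most $s$ vertices embeds greedily in a graph of minimum degree at least $s$, with prescribed images of the roots.
- **(F4)** Suppose that all but $\rho d^2$ pairs between two sets, or inside one set, are adjacent. After deleting at most $2\sqrt\rho\,d$ vertices, every remaining vertex is in at most $\sqrt\rho\,d$ non-adjacent pairs. We call this *cleaning*.

**Known results.**

**Proposition 1** ([1, 17]). *Whether $G$ contains a given $t$-vertex tree can be decided in time $2^{O(t)}n^{O(1)}$. In time $2^{O(q)}n^{O(1)}$ one can list colorings of $V(G)$ with $q$ colors such that every set of at most $q$ vertices receives distinct colors in one of them.*

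**Proposition 2** (Pokrovskiy [18]). *For all $\Delta$ and $\varepsilon>0$ and all large $t$, the following holds. Let $H$ contain no copy of some $t$-vertex tree of maximum degree at most $\Delta$. Then one can delete at most $\varepsilon t|V(H)|$ edges from $H$ so that every component has a vertex cover of size at most $3t$.*

**Proposition 3** (Szemerédi's regularity lemma, degree form; see [15]). *Given $\varepsilon_0,\alpha>0$, every large $N$-vertex graph has at most $r_0(\varepsilon_0)$ disjoint clusters of equal size that cover all but $\varepsilon_0N$ vertices, and a reduced graph on the clusters whose edges are $\varepsilon_0$-regular pairs of density at least $\alpha$. Every vertex of a cluster has at most $(\alpha+2\varepsilon_0)N$ neighbors outside the clusters adjacent to its own. The clusters can be chosen to refine a given bipartition.*

An $N$-vertex graph is a *robust $(\nu,\tau)$-expander* if for every set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ neighbors in $S$.

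**Proposition 4** ([7, Section 1.3]). *Let $1/N\ll\rho\ll\nu\ll\tau,\alpha$. An $N$-vertex graph of minimum degree at least $(1/2-\rho)N$ is a robust $(\nu,\tau)$-expander, or has a set of $\lfloor N/2\rfloor$ vertices that spans at most $\alpha N^2$ edges, or has such a set that is left by at most $\alpha N^2$ edges.*

**Proposition 5** (Knox and Treglown [15]). *Let $\nu\le\tau\ll\alpha$ and let $N$ be large in terms of these constants and $\Delta$. An $N$-vertex robust $(\nu,\tau)$-expander of minimum degree at least $\alpha N$ contains every forest with at most $N$ vertices and maximum degree at most $\Delta$.*

The theorem in [15] concerns bipartite graphs of bounded degree and sublinear bandwidth. Bounded-degree forests have bandwidth $O(N/\log N)$ [5].

## 4 Cutting and recoloring trees

The connections available in $G$ may form only a matching. We therefore need to cut $T$ along edges that are far from each other.

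**Lemma 1.** *Let $d/3\le r\le 3d/5$, and fix a color class of $T$. There are two families of $O(1)$ branches, each with between $r-\theta d$ and $r$ vertices in total. All the branches are disjoint, and their roots lie in the fixed class and are pairwise far.*

*Proof.* Write $T$ as the union of two subtrees that share one vertex $z$ and have at least $t/3$ vertices each. Root both at $z$. We build one family in each.

Suppose that before step $j$ the family covers $r-\rho$ vertices, where $\rho>\theta d$. The *size* of $v$ is the number of uncovered vertices of $T_v$. Let $u$ be a lowest vertex of size at least $\rho/(2\Delta)$. Its size is at most $\rho$. Let $M=M(\Delta)$ be large. The vertices of $T_u$ of size at least $\rho/(Mj)$ form a subtree, and all other uncovered vertices of $T_u$ lie in subtrees of smaller size hanging from it. So this subtree has at least $Mj/(4\Delta^2)$ vertices.

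By (F1), one of them, $v$, lies in the fixed class and is far from $z$ and from the earlier roots. Add $T_v$ to the family and drop the branches it contains. The new value of $\rho$ lies between $0$ and $(1-1/(Mj))\rho$. Since the harmonic series diverges, $O(1)$ steps suffice. ∎

In the rest of this section all constants depend only on $\Delta$, and $T'$ is a tree of maximum degree at most $\Delta$ with $t'$ vertices, $d\le t'\le3d$. A *boundary edge* of a vertex set has exactly one end in the set.

**Lemma 2.** *There is $K_1$ with the following property. Let the vertices of $T'$ be colored red and blue and have weights $\pm1$ with sum $W$. Let $S$ contain the ends of all monochromatic edges, let $y\ge|S|+\log d$, and let $K_1y\le r\le3W/4$. Then some set $\Phi$ disjoint from $S$ has weight in $[r-K_1,r]$ and at most $K_1y$ boundary edges. These edges are far from each other and from $S$, and their ends in $\Phi$ are blue.*

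*Proof.* A *region* is a subtree with at most two boundary edges. We first show the following for a large constant $M$ and weights in $\{-1,0,1\}$.

*Claim. Let $F\supseteq S$ and $\rho\ge M$, and let the total weight be at least $M(|F|+1)\rho$. Then some region avoiding $F$ has weight in $[\rho/M,\rho]$, and its boundary edges are far from each other and have blue inner ends.*

Add to $F$ the vertices of degree at least three in the minimal subtree containing $F$. This at most doubles $F$. The at most $2\Delta|F|+1$ remaining components are regions, and one has weight at least $\rho$. Take a minimal region avoiding $F$ with weight at least $\rho$.

The *spine* of a region is the path between the inner ends of its boundary edges (any one vertex if there are none). Deleting a spine vertex leaves at most $\Delta$ regions, and we keep the heaviest. Do this once. By minimality, the weight stays below $\rho$ from now on. Next delete red inner ends in the same way. This happens at most twice, because each new inner end is blue. If two boundary edges remain and are not far, delete the whole spine and keep the heaviest part. It has one boundary edge, and we delete its inner end if that is red. The weight has dropped by a bounded factor, which proves the claim.

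We build $\Phi$ from regions. In step $j$, let $r'>K_1$ be the weight still missing. Give the vertices of $\Phi$ weight zero, so that the total weight is at least $r/3$. Let $F$ consist of the vertices within distance $11$ of $S$ or of a boundary edge of $\Phi$. Then $|F|=O(y+j)$. Apply the claim with
$$\rho=\min\{r',\,r/(M'(y+j))\},$$
where $M'$ is a large constant. The region obtained has positive weight and avoids $F$, so it is disjoint from $\Phi$. Add it to $\Phi$.

There are $O(\log d)=O(y)$ steps with $\rho=r'$. Any other step $j$ gains at least $r/(MM'(y+j))$, and the total gain is at most $r$. So the process ends within $Jy$ steps, where $J$ does not depend on $K_1$. Choosing $K_1\ge MM'(J+1)$ ensures $\rho\ge M$ throughout. ∎

Let $K=K(\Delta)$ be large enough for the next two lemmas.

**Lemma 3.** *Let $p\in V(T')$ and $t'/4\le m\le3t'/4$. Some set of exactly $m$ vertices has at most $K\log d$ boundary edges, and they are far from each other and from $p$.*

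*Proof.* Apply Lemma 2 with a proper coloring, unit weights, $S=\{p\}$ and $r=m-20$. We still need $q$ vertices, where $20\le q\le K_1+20$. Discard $\Phi$ and all vertices within distance $11$ of $p$ or of a boundary edge. At least $d/5$ vertices remain, and they have $O(\log d)$ boundary edges.

If they include $q$ pairwise far leaf edges of $T'$, add these leaves. Otherwise they include $O(1)$ leaves, and hence $O(\log d)$ vertices of degree at least three. Then they contain a path of $q$ vertices of degree two, and we add it. ∎

**Lemma 4.** *Let $T'$ be colored red and blue, let $S$ contain the ends of all monochromatic edges, and let $|S|+\log d\le y\le d/K$. Let $m\le t'/2+y$ be an integer that is at least the number of red vertices. We can recolor vertices outside $S$ so that exactly $m$ vertices are red, and so that the following holds.*

*There are at most $Ky$ new monochromatic edges, all red. They form groups that are far from each other and from $S$. A group is a single edge, or two disjoint edges together with a blue vertex adjacent to both. If we only require between $m-Ky$ and $m$ red vertices, all groups can be single edges.*

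*Proof.* Give blue vertices weight $1$ and red vertices weight $-1$. Let $r$ be the number of red vertices still needed. The total weight is $2r+t'-2m\ge2r-2y$. If $r\ge K_1y$, swap the colors on the set given by Lemma 2. This proves the last statement.

It remains to add one red vertex at most $K_1y$ times. At each such time there are $O(y)$ monochromatic edges and at least $t'/2-y$ blue vertices. If some blue leaf is at distance at least $12$ from $S$ and from all monochromatic edges, color it red.

Otherwise there are $O(y)$ blue leaves. The degrees of the blue vertices sum to at most $t'+O(y)$, so only $O(y)$ blue vertices have degree different from two. Call a vertex *clean* if its distance from these vertices, from $S$ and from all monochromatic edges is at least $13$. All but $O(y)$ vertices are clean.

Delete each red leaf whose neighbor is clean, together with that neighbor. Let $T^-$ be the resulting tree. It contains all red non-leaves of $T'$, and there are at least $t'/(4\Delta)$ of them. All but $O(y)$ leaves of $T^-$ are of this kind. A tree has more leaves than vertices of degree at least three. Hence some clean red non-leaf $u$ of $T'$ has degree at most two in $T^-$.

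All neighbors of $u$ are blue and have degree two. Select two of them, including those in $T^-$. Each other neighbor is adjacent to a red leaf. Swap the colors of $u$, of its neighbors and of these leaves. The number of red vertices grows by $\deg u-1-(\deg u-2)=1$. The only new monochromatic edges are the outer edges at the two selected neighbors, and they form a group with $u$. ∎

## 5 Embedding forests in dense graphs

### 5.1 Regular partitions

**Lemma 5.** *Let $1/m\ll\beta\ll1/r,\varepsilon_0$ and $\varepsilon_0\ll\alpha,1/\Delta$. Let $R$ be a connected graph on $r$ disjoint clusters of size $m$ whose edges are $\varepsilon_0$-regular pairs of density at least $\alpha$. Let $F$ be a rooted forest of maximum degree at most $\Delta$ with color classes of sizes $t_1,t_2$. Suppose that a probability distribution $f$ on ordered pairs of adjacent clusters satisfies*
$$t_1\sum_jf(i,j)+t_2\sum_jf(j,i)\le(1-\alpha)m\quad\text{for all }i.$$
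*If $R$ is bipartite, assume that all pairs in the support start in the same part. That part is allowed for the first class, and the other part for the second. Otherwise all clusters are allowed for all vertices.*

*Let at most $\beta m$ vertices $s$ have target sets $I_s$. A cluster suits $s$ if it is allowed for $s$ and contains at least $\alpha m$ vertices of $I_s$. Suppose that each such $s$ is a root suited by some cluster, or that every cluster allowed for its parent is adjacent to one that suits $s$. Then $F$ embeds in the clusters with every $s$ in $I_s$, avoiding any one given vertex.*

*Proof.* Delete $O(r/\beta)$ edges to split $F$ into parts with at most $\beta m$ vertices. *Mark* the vertices with targets and the lower ends of the deleted edges. The latter get the whole graph as a target if they have none. At most $2\beta m$ vertices are marked.

Each part independently picks a pair $(i,j)$ according to $f$. Its first class *wants* $i$ and its second class wants $j$. By Chebyshev's inequality, for some outcome every cluster is wanted by at most $(1-3\alpha/4)m$ vertices.

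Assign clusters from the top down. A marked vertex gets a cluster that suits it and is adjacent to the cluster of its parent, if it has one. An unmarked root gets the cluster it wants. Any other vertex gets the next cluster on a shortest walk, of the right parity, from its parent's cluster to the pair of its part. Such walks have length at most $2r$. So at most $2\beta m\Delta^{2r+1}$ vertices miss the cluster they want, and every cluster gets at most $(1-\alpha/2)m$ vertices.

In each cluster reserve a random set of $\alpha m/4$ vertices. We may assume that for each marked $s$, the set $J_s$ of reserved vertices of $I_s$ in the cluster of $s$ has size at least $\alpha^2m/8$. Embed the parts one at a time, from the top down. For an unmarked $v$, let $J_v$ be the set of unreserved vertices of its cluster that are unused when its part begins. Then $|J_v|\ge\alpha m/4$.

Map $v$ to an unused vertex of $J_v$ that is adjacent to its parent's image and has at least $\alpha|J_w|/2$ neighbors in $J_w$ for every child $w$. By regularity, the number of choices is at least $\alpha^3m/16-\Delta\varepsilon_0m-2\beta m>1$. ∎

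### 5.2 Cells

**Definition 1 (Cell).** An *$\alpha$-cell* is one of the following.

- A set $X$ with $\alpha d\le|X|\le3d$, in which every vertex has at least $(1/2+\alpha)|X|$ neighbors. It has one *side*, $X$, which is *opposite* to itself.
- A pair of disjoint sets $X,Y$ with $\alpha d\le|X|\le3d$ and $|Y|\ge\alpha d$, in which every vertex is adjacent to at least a $(1/2+\alpha)$-fraction of the other set. It has two opposite sides.

A set $S$ of vertices of a forest is *closed* if no vertex outside $S$ has two neighbors in $S$. Adding a vertex that violates this decreases the number of components induced by $S$. So we can close $S$ by adding at most that many vertices.

**Lemma 6.** *Let $\ell/d\ll\alpha'\ll\alpha,1/\Delta$. Let $F$ be a forest of maximum degree at most $\Delta$, with at most $3d$ vertices and at most $\alpha'd$ components. Assign its vertices to the sides of an $\alpha$-cell so that adjacent vertices get opposite sides and no side gets more vertices than it has. Let $S$ be closed and $|S|\le\alpha'd$. Then every embedding of $F[S]$ that respects the assignment extends to such an embedding of $F$.*

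*Proof.* Two vertices of a side have at least $2\alpha^2d$ common neighbors in the opposite side. So any closed embedded set extends greedily, from the top down, as long as at most $\alpha^2d$ vertices are embedded in total: each new vertex has at most two embedded neighbors. We may thus assume $|V(F)|>\alpha^2d$.

If the cell is a set $X$, each color class of $F$ has at most $(1-1/(2\Delta))|X|$ vertices, by (F1). Split $X$ at random into two sets of size at least $|X|/(2\Delta)$ that accommodate the classes, with the images of $S$ in the correct sets. If the cell is a pair with $|Y|>3d$, pass to a random subset of $Y$ of size $3d$ containing the images of $S$ in $Y$. By Chernoff's bound, after decreasing $\alpha$ we may assume that the cell is a pair with sides of size at most $3d$. Choose $\alpha'\ll\beta\ll\mu\ll\alpha$.

*Step 1: switches.* Add to $S$ either a branch of one component of $F-S$ or several whole components, with between $\mu d$ and $2\Delta\mu d$ vertices in total. Close the result and call it $S_1$. It induces $O(\alpha'd)$ components and has $O(\alpha'd)$ boundary edges.

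For each side choose $q=\Omega(\mu d)$ vertices of $S_1$ assigned to it, called *switches*. We require that their neighbors lie in $S_1$, and that they are far from each other and from $S$. Embed the switches one by one at random unused vertices of their sides, and their neighbors at random unused neighbors.

Let $x,x'$ lie in one side and $w$ in the other. A switch $v$ *serves* $(x,x',w)$ if its image lies in the side of $w$ and is adjacent to $x$ and $x'$, and $w$ is adjacent to the images of all neighbors of $v$. For a switch of the correct side, this has conditional probability at least $\alpha^{\Delta+1}$. Fix an outcome in which every triple is served by at least $\alpha^{\Delta+1}q/2$ switches. Extend greedily to $S_1$.

*Step 2: postponing stars.* Partition the nontrivial components of $F$ into stars with at least two vertices. Contracting the stars gives a forest, so at least half of them have at most two boundary edges. Choose $\beta d$ such stars, pairwise non-adjacent and disjoint from $S_1\cup N(S_1)$, and postpone them.

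*Step 3: the bulk.* The remaining vertices of each class are fewer, by at least $\beta d$, than the unused vertices of their side. Apply Proposition 3 to the unused part of the cell, with parameters much smaller than $\beta$. Every cluster is adjacent to more than half of the opposite clusters. So the reduced graph is connected, and by Hall's theorem it carries a distribution $f$ with uniform marginals.

A vertex with a neighbor in $S_1$ gets the neighborhood of that neighbor's image as its target. More than half of the clusters of its side suit it. Hence Lemma 5 embeds everything except the postponed stars.

*Step 4: switching.* Order each postponed star from the top down, starting at the inner end of a boundary edge if it has one. Then each vertex $u$ has at most two embedded neighbors when its turn comes. Choose $x,x'$ to include their images, and let $w$ be an unused vertex in the side of $u$. Take a switch $v$ that serves $(x,x',w)$ and has not yet been moved. Move $v$ to $w$, and map $u$ to the old image of $v$. There are at most $(\Delta+1)\beta d$ such moves, so a switch is always available. ∎

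We also need to use vertices just outside a cell. Enlarge each side $X$ to a set $X^+$, keeping the enlarged sides disjoint. An added vertex is *directly $a$-anchored* if it has at least $\Delta^4a$ neighbors in the opposite side of the cell. It is *$a$-anchored* if it has at least $\Delta^4a$ neighbors in the enlarged opposite side that lie in the cell or are directly $a$-anchored.

**Lemma 7.** *Let $\ell/d,\,a/d\ll\alpha,1/\Delta$, and enlarge an $\alpha$-cell by $a$-anchored vertices. Let $F$ be a forest of maximum degree at most $\Delta$, with at most $3d$ vertices and at most $a$ components. Assign its vertices to sides so that each side $X$ gets at most $\min\{|X^+|,|X|+a\}$ of them. Let $S$, with $|S|\le a$, contain the ends of all edges that do not join opposite sides. Suppose that the components of $F[S]$ are at distance at least $8$ from each other. Then every embedding of $F[S]$ into the assigned enlarged sides extends to such an embedding of $F$.*

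*Proof.* If a side $X$ gets $|X|+e$ vertices with $e>0$, embed further vertices in $X^+\setminus X$ until $e$ vertices lie there. Choose them far from each other and from $S$. Then embed greedily all vertices within distance two of the embedded ones. By anchoring, we can do this so that those at distance two land in the cell. The embedded set is closed, and it contains all neighbors of the vertices mapped outside the cell. Delete those vertices and the edges not joining opposite sides, and apply Lemma 6. ∎

### 5.3 Searching for cheap copies

Fix a family of disjoint $(\gamma/5)$-cells whose sides have at least $d/2$ vertices. Fix also a set of vertices outside the cells, called *hubs*, and a number $s<t/2$. An edge of $G$ is *special* unless it joins opposite sides of a cell.

**Definition 2 (Partial copy).** A *partial copy* is an embedding of a subtree $T'$ of $T$ such that every component of $T-V(T')$ has at most $s$ vertices and is attached to a vertex mapped to a hub. Its *cost* is the number of special edges it uses.

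Since $s<t/2$, every partial copy contains a centroid of $T$, which we take as the root.

**Lemma 8.** *Let $1\le q=O(\ell)$. There is an algorithm with running time $2^{O(q)}n^{O(1)}$ that accepts if there is a partial copy of cost at most $q$, and accepts only if there is one of cost at most $3q$.*

*Proof.* A *scheme* consists of a subtree $T'$, a set $S\subseteq V(T')$ of size at most $3q$, an embedding of $T[S]$, and an assignment of a side to each vertex of $T'-S$. We require the following.

1. Adjacent vertices of $T'-S$ get opposite sides of one cell.
2. Each vertex of $T'-S$ has at most one neighbor in $S$, and that neighbor is mapped into the opposite side.
3. The *load* of each side, the number of vertices assigned or mapped to it, is at most its size.
4. Each component of $T-V(T')$ has at most $s$ vertices and is attached to a vertex of $S$ mapped to a hub.

A partial copy of cost at most $q$ gives a scheme: take the ends of its special edges and close this set. (If $T'$ is a single vertex, take that vertex.) Conversely, applying Lemma 6 in each cell turns a scheme into a partial copy whose special edges lie in $T[S]$. So it suffices to decide whether a scheme exists.

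Order the cells arbitrarily. The total load is at most $3d$. So the order splits into $O(1)$ intervals, each of which is a single cell or has total load at most $d/2$. Try all $n^{O(1)}$ such splittings. Condition 3 then follows from upper bounds on $O(1)$ counters.

Try also all colorings with $3q$ colors from Proposition 1, and require the images of $S$ to have distinct colors. Process $T$ from the leaves up, adding children one at a time. The state at $v$ records the image or side of $v$, whether $v$ has a child in $S$, the set of colors used, and the counters. Conditions 1, 2 and 4 are checked at each edge. There are $2^{O(q)}n^{O(1)}$ states. ∎

## 6 Algorithm for small vertex covers

**Theorem 5.** *Given a vertex cover of $G$ of size at most $d+O(\ell)$, we can decide whether $T\subseteq G$ in time $2^{O(\ell)}n^{O(1)}$.*

*Proof.* Let $Y$ be the complement of the cover. Then $|Y|\ge d-O(\ell)$, and every vertex of $Y$ misses $O(\ell)$ vertices of the cover. Let $X$ consist of the cover vertices that miss at most $|Y|/(4\Delta)$ vertices of $Y$. Let $Z$ be the rest of the cover, so $|Z|=O(\ell)$.

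The pair $(X,Y)$ is a cell in which any $\Delta$ vertices of one side have at least $d/2$ common neighbors in the other. Each vertex of $Z$ has at least $d/3$ neighbors in one side, and we add it to the opposite side. This gives a partition $V(G)=X^+\cup Y^+$ with both parts of size at least $t/2-O(\ell)$.

We apply Lemma 8 with this one cell and no hubs. It suffices to prove that if $T\subseteq G$, then some copy has cost $O(\ell)$.

Let $\varphi$ be a copy of cost greater than $C\ell$, where $C$ is large. Since $Y$ is independent, $G[X]$ has a matching of size $C\ell/(2\Delta)-O(\ell)$. Color the vertices of $\varphi^{-1}(X^+)$ red and the others blue. Let $S_0$ consist of $\varphi^{-1}(Z)$ and its neighbors.

*Claim. There are a coloring with at most $|X^+|$ red vertices and a set $S$ of size $O(\ell)$ with the following properties. The set $S$ contains the ends of all monochromatic edges, its vertices have their original colors, and it contains all neighbors of $S\cap\varphi^{-1}(Z)$.*

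A *block* is a component of $T$ after deleting the monochromatic edges. Swapping the colors in a block destroys the monochromatic edges at that block and creates none. Do this as long as there are at least two blocks and some block disjoint from $S_0$ has at least as many red as blue vertices. The number of red vertices never grows. The vertices of $S_0$ and the ends of the surviving monochromatic edges keep their original colors. If $O(\ell)$ such edges survive, we are done.

We are also done if a proper coloring of $T$ has at most $|X^+|$ red vertices. So assume that both proper colorings have fewer than $t-|X^+|\le|X^+|+q$ red vertices, where $q=O(\ell)$.

The blocks form a tree, and at least half of them have at most two boundary edges. If there are more than $2|S_0|+4q$ blocks, we can choose $q$ such blocks that avoid $S_0$ and lie in the same class of the block tree. Each has more blue than red vertices. Swapping all blocks of this class would give a proper coloring. Swap all of them except the chosen ones. This leaves at most $|X^+|$ red vertices and at most $2q$ monochromatic edges. Their ends have their original colors and avoid $\varphi^{-1}(Z)$. The claim follows.

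If more than $|Y^+|$ vertices are blue, use Lemma 4 with $y=O(\ell)$ to make exactly $t-|Y^+|\le|X^+|$ vertices red. Embed $S$ by $\varphi$, and send the new red edges to unused edges of the matching in $G[X]$. As long as two embedded components are at distance less than $8$, embed the path between them in the cell. This is possible because any $\Delta$ vertices of a side have many common neighbors. Lemma 7 with $a=O(\ell)$ completes the embedding. Its special edges are monochromatic or incident with $Z$, so its cost is $O(\ell)$. ∎

## 7 Finding a piece

Let $b=O(\ell)$ be the number fixed in Section 7.4.

**Definition 3 (Piece).** A *piece* is a nonempty set $P$ with $|N(P)|\le b$ such that either $|P|\le(2-\gamma)d$, or $G[P]$ is bipartite with both classes of size at most $(2-\gamma)d$. It is *strong* if this holds with $b/2$ and $2\gamma$ in place of $b$ and $\gamma$.

Every vertex of a piece has at least $d-b$ neighbors in it, so a piece is a $(\gamma/5)$-cell. Throughout this section we assume that
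$$T\not\subseteq G\ \text{ and }\ G\text{ has no vertex cover of size at most }d+13K\ell. \tag{$*$}$$

**Theorem 6.** *Assume $(*)$. Let $H$ be a nonempty vertex set in which every vertex has fewer than $\varepsilon d$ neighbors outside $H$. Then $G$ has a strong piece with at least $d/2$ vertices in $H$.*

### 7.1 Almost complete bipartite subgraphs

A *near-biclique* is a pair of disjoint sets $X_0,Y_0$, of sizes between $(1-\zeta)d$ and $2d$, in which every vertex misses at most $\zeta d$ vertices of the other set.

Call a graph *far from bipartite* if it cannot be made bipartite by deleting $12K\ell$ vertices. For every bipartition of such a graph, one part contains a matching of size $3K\ell$.

**Lemma 9.** *Under $(*)$, there is no near-biclique satisfying one of the following:*

1. $|Y_0|\ge(2-\frac{3}{2\Delta})d$;
2. *$n\le|X_0|+|Y_0|+\zeta d$, and $G$ is far from bipartite.*

*Proof.* We use Lemma 7 with $\alpha=1/4$ and $a=\sqrt\zeta\,d$, so $\eta d/2$ neighbors suffice for anchoring. When $O(\zeta)d$ vertices change sides, we remove them from the cell $(X_0,Y_0)$ and treat them as added vertices. This preserves the cell and the anchoring below.

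*Case 1.* Let $Y$ consist of the vertices outside $X_0$ with at least $\eta d$ neighbors in $X_0$. Let $X$ consist of $X_0$ and the vertices with at least $\eta d$ neighbors in $Y$. By (F1), the larger class of $T$ has at most $|Y_0|-2\zeta d$ vertices.

If $|X|\ge t/2$, add at most $2\zeta d$ vertices of $X$ to the side $X_0$, so that it accommodates the smaller class. Lemma 7 then embeds $T$. Hence $|X|<t/2$ and $|X\setminus X_0|\le2\zeta d$.

If $G-(X\cup Y)$ is nonempty, it has minimum degree at least $d/2$. Take an edge $zw$ from $z\in X\cup Y$ to a vertex $w$ of this graph. Embed a small branch there with its root at $w$. Choose the branch with its stem in the smaller class of $T$ if $z\in X$, and in the larger class otherwise. The rest of the smaller class now fits into $X_0$, so Lemma 7 embeds the rest of $T$ with the stem at $z$. Hence $V(G)=X\cup Y$.

*Case 2.* Let $X$ consist of the vertices with at least $\eta d$ neighbors in $Y_0$, and $Y$ of those with at least $\eta d$ neighbors in $X_0$. Again $V(G)=X\cup Y$. By symmetry, let $|X|\le|Y|$.

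Suppose that $|X|\ge t/2+4K\ell$. Partition $V(G)$ into $X^+$ and $Y^+$ with $X_0\subseteq X^+\subseteq X$ and $Y_0\subseteq Y^+\subseteq Y$. One part contains a matching of size $K\ell$; call that part red. Apply the last statement of Lemma 4 to the proper coloring with the smaller class red, with $m=\lfloor t/2\rfloor$ and $y=\ell$. Both colors then have at most $t/2+K\ell+1$ vertices. Map the red edges to the matching.

If one part is smaller than its color class, move just enough vertices of $X\cap Y$ into it, avoiding the matching. At most $2\zeta d$ vertices move, and the other part stays large enough because $n\ge t$. Lemma 7 embeds $T$.

*The remaining situation.* In both cases we now have $V(G)=X\cup Y$, $|X|<t/2+4K\ell$ and $|Y|\ge t/2$. The set $L=V(G)\setminus X$ has at least $d/2$ vertices and induces a graph of maximum degree at most $2\eta d$. Its minimum degree is at least $g=\max\{0,d-|X|\}$, and $g\le\zeta d$.

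By $(*)$, $G[L]$ has a matching of size $4K\ell$. Counting edges shows that it also has one of size $g/(16\eta)$. So it has one of size $K(g+2\ell)$.

Put $m=\max\{\lceil t/2\rceil,\,t-|X|\}$. Then $m\le|Y|$ and $m\le t/2+g+\ell$. Apply Lemma 4 with $y=g+2\ell$, starting with the smaller class red, to get exactly $m$ red vertices. Red vertices will go to $L$ and blue vertices to $X$. If $m>|L|$, first move $m-|L|=O(\ell)$ vertices of $X\cap Y$ to the side of $L$. Both sides are then large enough.

Map the red edges to the matching. Any two of its ends have at least $d/2$ common neighbors in $X_0$, so we can also embed the blue vertices of the two-edge groups. Lemma 7 embeds $T$, a contradiction. ∎

### 7.2 Rough pieces

For a cell with vertex set $P$, let $P^+$ consist of $P$ and all vertices with at least $\theta d$ neighbors in $P$. A *rough piece* is a $(\gamma/2)$-cell such that

- every vertex has at least $(1-\xi)d$ neighbors in the opposite side;
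- $|P^+\setminus P|\le\xi d$; and
- every side has at most $(2-3\gamma)d-|P^+\setminus P|$ vertices.

**Lemma 10.** *The set $H$ of Theorem 6 contains a rough piece.*

*Proof.* Put $\varepsilon'=\varepsilon^{1/3}$. All regular partitions below have parameters $\varepsilon_0\ll\alpha\ll\varepsilon$. We identify a set of clusters with its union.

*Claim. No reduced graph has a bipartite component with parts $A,B$ such that $|B|\ge(2-4\gamma)d$ and every vertex of $B$ has at least $(1-2\varepsilon')d$ neighbors in adjacent clusters.*

Let $t_1\le t_2$ be the class sizes of $T$. As $T\not\subseteq G$, there is no distribution as in Lemma 5 that sends the smaller class to $A$. By the max-flow min-cut theorem, the component has a vertex cover consisting of $A'\subseteq A$ and $B'\subseteq B$ with
$$(1-\gamma)\bigl(|A'|/t_1+|B'|/t_2\bigr)<1 .$$
By (F1), $t_2\le(2-2/\Delta)d+\ell$, so $B'\ne B$. Every vertex of $B\setminus B'$ has at least $(1-2\varepsilon')d$ neighbors in $A'$. Since $t_1\le t/2$, it follows that $|A'|\le(1+2\gamma)d$ and $|B'|\le5\gamma d$. Cleaning $A'$ and any $(2-1/\Delta)d$ vertices of $B\setminus B'$ gives a near-biclique as in Lemma 9(1). This proves the claim.

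Apply Proposition 2 to $G[H]$. Call an edge *lost* if it is deleted or leaves $H$. On average, a vertex of $H$ is incident with $O(\varepsilon)d$ lost edges. The same holds in some component $H_0$ of the remaining graph. This component has a vertex cover $A_0$ of size at most $7d$.

If $H_0$ has at least $1000d$ vertices, then $400d$ of its vertices outside $A_0$ each have at least $(1-O(\varepsilon))d$ neighbors in $A_0$. Apply Proposition 3 to the bipartite graph between these vertices and $A_0$. At most ten components of the reduced graph contain clusters of these vertices, and one of them contradicts the claim.

So $H_0$ has fewer than $1000d$ vertices. Delete the $O(\sqrt\varepsilon)d$ vertices incident with more than $\sqrt\varepsilon\,d$ lost edges. Apply Proposition 3 to the subgraph of $G$ induced by the rest, and let $D$ be a component of the reduced graph. Every vertex of $D$ has at least $(1-2\varepsilon')d$ neighbors in adjacent clusters, and at most $2\varepsilon'd^2$ edges of $G$ leave $D$.

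If $|D|\le(2-4\gamma)d$, then $D$ is a rough piece. By the claim, it is also one if it is bipartite. Assume neither holds.

Let $f^*$ be the largest total size of clusters covered by a fractional matching of $D$. Weighting both orientations of each edge equally gives a distribution for Lemma 5 that works for any forest with at most $(1-\alpha)f^*$ vertices. By the min-max formula for fractional matchings,
$$f^*=|D|-|Y|+|X|$$
for some independent set $Y$ of clusters with neighborhood $X$. If $Y\neq\emptyset$, every vertex of $Y$ has at least $(1-2\varepsilon')d$ neighbors in $X$, and $f^*\ge2|X|$. In all cases $f^*\ge(2-4\gamma)d$. Since $T\not\subseteq G$, also $f^*<(2+\gamma)d$.

*Case 1: $|D|\ge(2+4\gamma)d$.* Then $Y\neq\emptyset$, $|X|\le(1+\gamma)d$ and $|Y|>|X|$, and at most $2\gamma d$ vertices of $D$ lie outside $X\cup Y$. If $|Y|\ge(2-1/\Delta)d$, cleaning contradicts Lemma 9(1) as above. Otherwise cleaning $(X,Y)$ gives a pair that is left by $O(\sqrt\gamma)d^2$ edges of $G$. It is a rough piece.

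*Case 2: $|D|<(2+4\gamma)d$.* Apply Proposition 4 to $G[D]$, with $\gamma\ll\nu\ll\tau\ll\xi$ and error $\xi^6$. If half of $D$ spans few edges, it is almost completely joined to the other half, by the minimum degree. If half of $D$ is left by few edges, it is almost a clique. In both cases cleaning gives a cell that is left by $O(\xi^3)d^2$ edges, which is a rough piece.

So $G[D]$ is a robust $(\nu,\tau)$-expander. Let $D'$ be the set of vertices with at least $d/4$ neighbors in $D$; it contains $D$. If $|D'|\ge t$, add at most $5\gamma d$ vertices of $D'$ to $D$ to reach at least $t$ vertices. The result is a robust $(\nu/2,2\tau)$-expander in which each vertex is adjacent to at least a tenth of the vertices. It contains $T$ by Proposition 5.

If $|D'|<t$, then $G-D'$ is nonempty and has minimum degree at least $d/2$. Take an edge $zw$ with $z\in D'$ and $w\notin D'$. Embed a small branch in $G-D'$ with its root at $w$, and map its stem to $z$. The remaining forest has fewer than $(1-\alpha)f^*$ vertices. Lemma 5 embeds it in $D-z$, with the neighbors of the stem as roots with target $N(z)$. Both outcomes contradict $(*)$. ∎

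### 7.3 Rough pieces have few exits

Let $P$ be a rough piece. Add each vertex of $P^+\setminus P$ to a side such that it has at least $\theta d/2$ neighbors in the opposite side. Put $\bar P=V(G)\setminus P^+$. Every vertex of $\bar P$ has at least $(1-2\theta)d$ neighbors in $\bar P$.

**Lemma 11.** *There is a constant $C_1$ such that no matching between $P^+$ and $\bar P$ has $C_1\ell$ edges.*

*Proof.* Suppose that such a matching exists. Call its edges *exits*, with *inner ends* in $P^+$ and *outer ends* in $\bar P$.

*Case 1: $P$ is a pair, or a set with at least $(1+\lambda)d$ vertices.* Apply Lemma 1 with $r=(1/2-2\theta)d$. Map the edges that cut off the branches to exits whose inner ends lie in one side. The branches have at most $(1-4\theta)d$ vertices, so they embed greedily in $\bar P$. The rest of $T$ is a tree with at most $(1+7\theta)d$ vertices. It fits into $P$, by (F1) if $P$ is a pair. Lemma 7 embeds it.

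*Case 2: $P$ is a set with fewer than $(1+\lambda)d$ vertices.* Apply Lemma 1 with $r=(1/2+2\theta)d$ to get families $\mathcal A_1$ and $\mathcal A_2$. The rest of $T$ has at most $(1-\theta)d$ vertices. By Lemma 7, it embeds in $P^+$ with the stems at any distinct inner ends. So the two families cannot both be embedded in $\bar P$ with their roots at outer ends.

Let $V'$ be $\bar P$ without the outer ends. Every vertex of $\bar P$ has at least $(1-3\theta)d$ neighbors in $V'$. Map the roots of $\mathcal A_1$ to outer ends. Map each further vertex of $\mathcal A_1$ to a uniformly random unused neighbor in $V'$ of its parent's image. Choose the order so that the first $\lambda d$ vertices include $\lambda d/(3\Delta)$ disjoint pairs $(v,v')$, where $v'$ is a child of $v$ and comes right after it. Let $U$ be the set of vertices used in $V'$.

Put $\sigma=\lambda^4$. For $x\in\bar P$ let $N_x=N(x)\cap V'$, and let $Q_x$ be the set of vertices of $N_x$ with fewer than $2\lambda d$ neighbors in $V'\setminus N_x$. Call $x$ *critical* if $|N_x|\le(1+\sigma)d$ and $|U\setminus N_x|<\sigma d$.

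*Claim. With positive probability, every critical $x$ has $|N_x\setminus Q_x|\le5\lambda d$.*

Fix $x$ with $|N_x|\le(1+\sigma)d$ and $|N_x\setminus Q_x|>5\lambda d$. Consider a pair $(v,v')$, and let $w$ be the image of the parent of $v$. If $w$ has at least $2\lambda d$ neighbors in $V'\setminus N_x$, then $v$ lands outside $N_x$ with probability at least $\lambda/2$. Otherwise $w$ misses at most $3\lambda d$ vertices of $N_x$ and has at most $2d$ neighbors in $V'$. Then $v$ lands in $N_x\setminus Q_x$ with probability at least $\lambda/2$, after which $v'$ lands outside $N_x$ with probability at least $\lambda/2$.

So each pair contributes to $U\setminus N_x$ with conditional probability at least $\lambda^2/4$. By Chernoff's bound, $x$ is critical with probability at most $e^{-\sigma d/4}<1/n$. This proves the claim. Fix such an outcome.

The two families need at most $(1+4\theta)d$ vertices. A non-critical vertex has more than $(1+\sigma)d$ neighbors in $V'$, or misses $\sigma d$ used vertices. Either way it always has an unused neighbor. So if no vertex is critical, $\mathcal A_2$ embeds greedily, a contradiction.

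Let $x$ be critical and put $Q=Q_x$. Then $|Q|\le(1+\sigma)d$ and $|U\setminus Q|\le6\lambda d$. Each vertex of $Q$ has at most $7\lambda d$ neighbors in $V'\setminus Q$, and hence at least $(1-8\lambda)d$ in $Q$. Let $Q^+$ consist of the vertices of $\bar P$ with at least $\eta d$ neighbors in $Q$. Then $|Q^+\setminus Q|\le\zeta d$, and every vertex of $\bar P\setminus Q^+$ has at least $(1-2\eta)d$ neighbors in that set. If enough unused outer ends lay outside $Q^+$, we could embed $\mathcal A_2$ greedily there. So all but $O(1)$ exits join $P^+$ to $Q^+$.

Both $P$ and $Q$ are $(1/4)$-cells. Lemma 7 applies to $P^+$ with $a=\xi d$, and to $Q^+$ with $a=\zeta d$. If $V(G)=P^+\cup Q^+$, use Lemma 3 to split $T$ into parts of sizes $|P^+|$ and $t-|P^+|\le|Q^+|$. Map the cut edges to exits, and embed the two parts by Lemma 7.

Otherwise take an edge $zw$ with $z\in P^+\cup Q^+$ and $w\in\bar P\setminus Q^+$. Embed a small branch in $\bar P\setminus Q^+$ with its root at $w$. Split the rest of $T$ in half by Lemma 3, with $p$ the stem. Each half fits into either cell. Map $p$ to $z$ and the cut edges to exits avoiding $z$, and apply Lemma 7 twice. In both cases $T\subseteq G$, a contradiction. ∎

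### 7.4 Proof of Theorem 6

Put $b=(4C_1+24K)\ell$. Let $P\subseteq H$ be a rough piece. Let $Z$ be the vertex set of a maximum matching between $P^+$ and $\bar P$, so $|Z|\le2C_1\ell$.

If $P$ is a set, then $P^+\setminus Z$ is a strong piece. Suppose that $P$ is a pair and that deleting a set $Z'$ of at most $12K\ell$ vertices makes $G[P^+]$ bipartite. Then $P^+\setminus(Z\cup Z')$ is a strong piece: the pair stays connected after the deletions, so its sides lie in different classes. In both cases at least $d/2$ vertices of the piece lie in $H$.

It remains to exclude that $P$ is a pair and $G[P^+]$ is far from bipartite. In that case one enlarged side contains a matching of size $3K\ell$. Call it the red side, and color the smaller class of $T$ red.

Suppose that $\bar P\ne\emptyset$, and take an edge $zw$ with $z\in P^+$ and $w\in\bar P$. Embed a small branch in $\bar P$ with its root at $w$, choosing its stem to have the color of the side of $z$. In the remaining tree $T'$, at most $(1-\lambda)d$ vertices are red. If fewer than half are red, apply the last statement of Lemma 4 with $m=\lfloor|V(T')|/2\rfloor$, $y=\ell+1$, and $S$ consisting of the stem. Now each color has at most $(1-\lambda)d$ vertices. Map the stem to $z$ and the red edges to the matching. Lemma 7 embeds $T$.

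So $\bar P=\emptyset$. If both sides have at least $(1+\lambda)d$ vertices, the same recoloring applied to all of $T$ gives an embedding. Otherwise all but $O(\lambda)d^2$ pairs between the sides are adjacent. Cleaning gives a near-biclique as in Lemma 9(2), the final contradiction. ∎

## 8 Piece decomposition

**Definition 4 (Piece decomposition).** Let $\mathcal P$ be a family of disjoint pieces. Assign each vertex outside them that has at least $\kappa d$ neighbors in some piece to one such piece. A piece $P$ together with its assigned vertices is the *extended piece* $\hat P$. Call all remaining vertices *hubs*. The family is a *piece decomposition* if the hubs can be ordered so that each has at least $\varepsilon d$ neighbors among the extended pieces and the earlier hubs.

**Lemma 12.** *There is a polynomial time algorithm that outputs a piece decomposition or fails. It does not fail if $(*)$ holds.*

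*Proof.* For each vertex $v$ we compute two candidates. Put
$$A=\{u:|N(u)\cap N(v)|\ge\gamma d\},\qquad A'=\{u:|N(u)\cap A|\ge\gamma d\}.$$
The first candidate is $A$ minus the vertices of a maximal matching of edges leaving $A$. For the second, call an edge *bad* if it leaves $A\triangle A'$ or lies inside $A\setminus A'$ or inside $A'\setminus A$. The candidate is $A\triangle A'$ minus the vertices of a maximal matching of bad edges.

Suppose that $v$ lies in a strong piece $P$. If $|P|\le(2-2\gamma)d$, then $P\subseteq A\subseteq P\cup N(P)$. If $P$ has classes $X\ni v$ and $Y$, then $X\subseteq A\subseteq X\cup N(P)$ and $Y\subseteq A'\subseteq Y\cup N(P)$. In either case $N(P)$ covers the relevant matching, which therefore has at most $b/2$ edges. So one candidate is a piece and contains all but $b$ vertices of $P$.

Let $\mathcal P$ be a maximal disjoint family of candidates that are pieces. Order the hubs greedily. If this gets stuck, fail, and let $H$ be the set of hubs not yet ordered.

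Under $(*)$, Theorem 6 applied to $H$ gives a candidate piece $P'$ with at least $d/3$ vertices in $H$. By maximality, $P'$ meets some $Q\in\mathcal P$. A cell stays connected when $b$ vertices are deleted, so $P'\subseteq Q\cup N(Q)$. This is impossible, because $H\cap Q=\emptyset$ and $|N(Q)|\le b$. ∎

Fix a piece decomposition. Partial copies now refer to its pieces and hubs, with $s=d-b$. The following properties are immediate.

- **(P1)** $\hat P\subseteq P\cup N(P)$, and a hub has fewer than $2\kappa d$ neighbors in $\hat P$.
- **(P2)** A rooted tree with at most $d-b$ vertices embeds with its root at any given vertex of $\hat P$ and all other vertices in $P$.
- **(P3)** Every special edge with an end in $\hat P$ has an end in $N(P)$. So a partial copy uses at most $\Delta b$ such edges.

Put $\omega=(2\Delta)^{-12}$, and root $T$ at a centroid. A vertex $v$ is *large* if $|T_v|>d-b$, *medium* if $(1-\omega)d<|T_v|\le d-b$, and *small* otherwise. Every child of the root has $|T_v|\le t/2$. Hence the large vertices form a path with $O(\ell)$ vertices, and the medium vertices form at most two descending paths.

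**Lemma 13.** *Let $x\ne x'$ lie in $\hat P$. Let $F$ be a rooted subtree of $T$ with between $d/2$ and $(1+2\omega)d$ vertices. Then $F$ has a branch $A$, with at most $d/4$ vertices and not containing the root, such that $F-A$ embeds in $P\cup\{x,x'\}$ with the root at $x$ and the stem of $A$ at $x'$.*

*Proof.* Follow largest children until the subtree has at most $d/4$ vertices, and then go $8$ or $9$ steps further. Choose the parity to match the sides of $x$ and $x'$. By (F2), the resulting branch has at least $6\omega d$ vertices. So $F-A$ has at most $d-b$ vertices, and Lemma 7 applies. ∎

**Lemma 14.** *If some child of the root is not small, then $T$ has a path $\pi$ with $O(\ell)$ vertices such that each component of $T-E(\pi)$ has at most $d-b$ vertices.*

*Proof.* Descend from the root through its two largest children. On each side follow largest children, and stop at the first vertex that is not large. The two end components have at most $d-b$ vertices. The component of any other non-root vertex has at most $(1-1/\Delta)t/2+1$ vertices. The component of the root has at most $(1-1/\Delta)((1+\omega)d+k)+2$. ∎

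Suppose that $G$ has a path with $|V(\pi)|$ vertices, each of which is a hub or lies in an extended piece containing no other vertex of the path. Map $\pi$ to it, and use (P2) at the vertices that are not hubs. This gives a partial copy of cost $O(\ell)$. We call this *laying $\pi$ along the path*.

**Lemma 15.** *If there is a partial copy of cost $O(\ell)$, then $T\subseteq G$.*

*Proof.* Assume that $T\not\subseteq G$. Then the partial copy uses a hub. Call a hub *low* if it is adjacent to at least $\Delta+2$ extended pieces. By (P1), the first hub is low. Some child of the root is large, since otherwise we could map the root to a low hub and its subtrees into different extended pieces. So $\pi$ exists.

*Claim. If a low hub $h$ is adjacent to $x\in\hat P$, then every edge leaving $\hat P$ is incident with $x$ or with $h$.*

Let $x'w$ be a counterexample, with $x'\in\hat P$. Let $u$ be a large non-root vertex with no large child. Map $u$ to $h$. Embed the subtrees of its children by (P2) in distinct extended pieces adjacent to $h$, avoiding $\hat P$ and any extended piece containing $w$. Apply Lemma 13 to $T-T_u$, rooted at the parent of $u$.

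It remains to embed $A$ with its root at $w$. If $w$ lies in an extended piece, use (P2). Otherwise delete $h$ and the sets $Q\cup N(Q)$ for the at most $\Delta+1$ pieces $Q$ used so far. What remains has minimum degree $d-O(\ell)$, and contains at least $d/2$ neighbors of $w$ by (P1). So $A$ embeds greedily. This contradiction proves the claim.

Let $h$ be low. If $h$ has at least two neighbors in $\hat P$, then by the claim all edges leaving $\hat P$ end at $h$. We say that $\hat P$ is *pendant* at $h$. If $h$ has exactly one neighbor $x$ in $\hat P$, then $x$ is the only vertex of $\hat P$ with neighbors outside. We call $x$ a *gate*.

Call a hub *rich* if it is low and has at least $2\Delta$ pendant extended pieces. The *options* of any other hub are its neighbors that are gates or earlier hubs. By (P1) it has at least $\varepsilon d/2$ options. For an initial segment $Z$ of the order of hubs, let $\Gamma_Z$ be the graph of edges from the non-rich hubs of $Z$ to their options.

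If no $\Gamma_Z$ has a path with $|V(\pi)|$ vertices, let $Z$ consist of all hubs and keep the given partial copy. Otherwise take the shortest $Z$ for which there is such a path, and replace the partial copy by laying $\pi$ along it. In both cases we have a partial copy $\varphi$ of cost $O(\ell)$ whose hubs lie in $Z$. Moreover, every subgraph of $\Gamma_Z$ has at most $|V(\pi)|+1=O(\ell)$ times as many edges as vertices.

Let $S$ consist of the hubs used by $\varphi$ and the ends of its special edges. For a set $Y$ of non-rich hubs of $Z$, let $Y'$ be the set of their options outside $S$. Then
$$\varepsilon d|Y|/4\le O(\ell)\,(|Y|+|Y'|),$$
so $|Y'|\ge\Delta|Y|$. By Hall's theorem, each non-rich hub of $Z$ can be given $\Delta$ options outside $S$, with no vertex given twice.

Extend $\varphi$ from the top down. At a rich hub, send the missing child subtrees into distinct unused pendant extended pieces. At most $\Delta$ of these are met by $\varphi$, because the image of $\varphi$ is connected and can enter them only from this hub. At a non-rich hub, map the missing children to its own options. If such an option is a hub, continue there. If it is a gate, embed the whole subtree in its extended piece. That extended piece is unused, because $\varphi$ could enter it only through the gate, which is not in $S$. All these subtrees have at most $d-b$ vertices, so (P2) applies. Hence $T\subseteq G$. ∎

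**Lemma 16.** *If $T\subseteq G$, then there is a partial copy of cost $O(\ell)$.*

*Proof.* Take a partial copy of minimum cost. If an embedded vertex $v$ is not large, then its parent is not mapped to a hub, since otherwise removing $T_v$ would lower the cost. We count the special edges according to the type of their upper end $p$. For large $p$ there are $O(\ell)$.

*Small $p$.* The parent of $p$ is mapped to some $\hat P$. Suppose that at most $\kappa d/2$ vertices of $P$ are used. Then we can re-embed all of $T_p$ greedily in $P$. This removes the special edge below $p$ and creates none, contradicting minimality. So $P$ is one of the at most $6/\kappa$ pieces with more used vertices. Our special edge, or the edge from $p$ to its parent, is special and has an end in $\hat P$. By (P3), there are $O(\ell)$ edges of this type.

*Medium $p$.* Suppose that a medium vertex $v$ exists. Then $\pi$ exists too. A *link* is an edge between different extended pieces. We may exclude two configurations, since each gives a partial copy of cost $O(\ell)$.

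The first is a path with $|V(\pi)|$ vertices in distinct extended pieces, along which we can lay $\pi$. The second is a pair of disjoint links $xw$ and $x'w'$, with $x,x'\in\hat P$, and with $w$ and $w'$ in different extended pieces. Here we embed $T_v$ at $w$ by (P2), apply Lemma 13 to $T-T_v$ rooted at the parent of $v$, and embed the branch $A$ at $w'$ by (P2). The cost is $O(1)$.

Consider the embedded part of one of the two medium paths. Only its last vertex can be mapped to a hub, and then that vertex has no embedded child. Let $R$ be the image of the remaining vertices. It is a path inside the extended pieces.

Suppose that an extended piece met by $R$ has two disjoint links. They lead to the same extended piece. Any link from one of these two extended pieces to a third would be disjoint from one of the two links, giving the second configuration. So $R$ lies in two extended pieces, and (P3) applies.

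Otherwise the links at each extended piece met by $R$ pairwise intersect. Split $R$ into maximal runs inside single extended pieces. An inner run has two links with different outer ends, so it is a single vertex. No other vertex of $R$ lies in its extended piece, since a link at such a vertex would have to contain both outer ends. Thus the inner runs form a path through distinct extended pieces, and there are fewer than $|V(\pi)|$ of them. They are incident with $O(\ell)$ edges of the copy, and (P3) bounds the special edges at the two end runs. ∎

## 9 Putting it all together

### 9.1 Proof of Theorem 3

We may assume $\Delta\ge3$. Treat the components of $G$ separately, and discard those with fewer than $t$ vertices. So let $G$ be connected with $n\ge t$. Note that $2^{O(\ell)}=2^{O(k)}n^{O(1)}$.

**Step 1.** If $d$ is too small compared with $\ell$ for (1) to hold, then $t=O(\ell)$. Solve the problem by Proposition 1.

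**Step 2.** For each vertex $v$, form a vertex cover from $N(v)$ and the vertices of a maximal matching of $G-N(v)$. If one of these covers has size at most $d+26K\ell$, solve the problem by Theorem 5.

Otherwise $G$ has no vertex cover $X$ of size at most $d+13K\ell$. Indeed, for $v\notin X$ we would have $N(v)\subseteq X$ and $|N(v)|\ge d$. The cover formed from $v$ would then have size at most $2|X|-|N(v)|\le d+26K\ell$.

**Step 3.** Run the algorithm of Lemma 12. If it fails, then $(*)$ is false. By Step 2 this means that $T\subseteq G$, and we answer yes.

**Step 4.** Otherwise run the algorithm of Lemma 8 on the piece decomposition, with $q=O(\ell)$ the bound from Lemma 16. If $T\subseteq G$, it accepts by Lemma 16. If it accepts, there is a partial copy of cost at most $3q$, and $T\subseteq G$ by Lemma 15.

Every step takes time $2^{O(\ell)}n^{O(1)}$. ∎

### 9.2 Proof of Theorem 4

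If (1) fails, then $t=O(\ell)$. For large $C$ we then have $\delta(G)\ge C\ell\ge t$, and the greedy algorithm succeeds.

Otherwise suppose that $T\not\subseteq G$. Then $(*)$ holds, and Theorem 6 with $H=V(G)$ gives a piece $P$. For large $C$, connectivity forces $V(G)=P\cup N(P)$. If $|P|\le(2-\gamma)d$, then $n<t$. Otherwise $G-N(P)$ is bipartite. Both conclusions contradict the hypotheses. ∎

## 10 Conclusion

Dirac's bound $2\delta(G)$ is the threshold of tractability for trees of any fixed maximum degree. We finish by showing that the hypotheses of Theorem 3 are needed, and by listing questions that it leaves open.

### 10.1 Tightness of results

The following observations are known or are small variations of known reductions [9, 11, 12].

**Proposition 6.** *For every $\rho>0$, deciding whether a connected graph $G$ contains a given graph $F$ is NP-complete in each of the following cases:*

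1. *$F$ is a path with at most $(2+\rho)\delta(G)$ vertices;*
2. *$F$ is a cycle with $\delta(G)+2$ vertices.*

*It is also NP-complete when $G$ is arbitrary and $F$ is a tree, of unrestricted degree, with at most $(1+\rho)\delta(G)$ vertices.*

*Proof.* Let $J$ be a connected graph with $N\ge4$ vertices. For the first case, put $s=\lceil N/\rho\rceil$. Add $s$ isolated vertices to $J$, and join everything to a new clique of size $s$. The resulting graph has minimum degree $s$ and $2s+N$ vertices. Deleting the clique from a Hamiltonian path leaves at most $s+1$ paths, and $s$ of them are the added vertices. So the graph has a Hamiltonian path if and only if $J$ does.

For the second case, attach to each vertex of $J$ its own clique on $N-1$ vertices containing that vertex. The minimum degree is $N-2$, and there is a cycle on $N$ vertices if and only if $J$ is Hamiltonian.

The last statement is proved in [12]. ∎

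### 10.2 Open questions

Our use of regularity makes the constants very large, and the exponent of $n$ depends on $\Delta$.

**Open Question 1.** Is Dirac Tree Containment fixed-parameter tractable parameterized by $k+\Delta$?

The algorithm of [11] tolerates a set $B$ of vertices of arbitrary degree. In our setting, such vertices could enter pendant pieces, and they would also require a version of Proposition 5 with prescribed vertices.

**Open Question 2.** For fixed $\Delta$, is containment of trees on at most $2\delta(G-B)+k$ vertices fixed-parameter tractable parameterized by $k+|B|$?
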